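\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\Op}{\mathcal O_p}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ul}{\lfloor t/\Delta\rfloor}
\allowdisplaybreaks

\title[Volatility estimation with an unknown semigroup]{Optimal volatility estimation for SPDEs with an unknown semigroup}
\author{Claude}
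\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integrated volatility of a mild solution of a stochastic partial differential equation can be estimated from high-frequency functional data without knowing the generator. Our estimator corrects the realised covariation by means of the realised autocovariances at lags one and two. It is consistent for every strongly continuous semigroup on a Hilbert space, with no spatial regularity of the coefficients. Given a bound on the norm of the semigroup, it attains the minimax rate over Favard classes, and this rate cannot be improved by knowing the semigroup. Without such a bound, at most a logarithmic factor is lost. Under a little-$o$ Favard condition of order $1/2$, the fully data-driven estimator satisfies a feasible stable central limit theorem, with the same limit as the semigroup-adjusted realised covariation. For quasi-contractive semigroups, the optimal rate is already reached by subtracting from the realised covariation the operator absolute value of the first realised autocovariance.
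\end{abstract}

\keywords{Central limit theorem, high-frequency estimation, functional data, SPDE, volatility, unknown $C_0$-semigroup, minimax rate}

\maketitle
\tableofcontents

\section{Introduction}

Volatility describes the shocks that drive a random system, and one would like to measure it before choosing a model for the deterministic part of the dynamics. For finite-dimensional It\^o processes the realised covariation does this. We ask whether it can be done for a stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
dY_t=(\cA Y_t+\alpha_t)\,dt+\sigma_t\,dW_t,\qquad t\in[0,T],
\end{equation}
in a separable Hilbert space $H$, where $\cA$ generates a strongly continuous semigroup $\cS$. We observe the mild solution at the times $j\Delta\le T$, with $\Delta=\Delta_n=1/n$. The target is the integrated volatility $\int_0^t\Sigma_s\,ds$, where $\Sigma_s=\sigma_s\sigma_s^*$.

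Since $Y$ need not be a semimartingale, the realised covariation
\[
RV^n_t=\sum_{j=1}^{\ul}(Y_{j\Delta}-Y_{(j-1)\Delta})^{\otimes2}
\]
can be inconsistent. Benth, Schroers and Veraart \cite{BSV22,BSV24} overcame this with the semigroup-adjusted realised covariation
\[
SARCV^n_t=\sum_{j=1}^{\ul}(Y_{j\Delta}-\cS(\Delta)Y_{(j-1)\Delta})^{\otimes2},
\]
which is always consistent and admits a feasible limit theory. Its drawback, discussed in \cite[Remark 3.8]{BSV24}, is that it cannot be computed if $\cA$ contains even one unknown constant.\footnote{Numbered statements of \cite{BSV24} refer to the arXiv version.} Their alternative is to return to $RV^n$. For $RV^n$ they obtain consistency if $(\cS(\delta)-I)\sigma$ is of order $o(\delta^{1/2})$ and a central limit theorem if it is of order $o(\delta^{3/4})$, and they give examples in which each conclusion fails.

We remove the need to know $\cS$. Our estimator, the \emph{autocovariance-adjusted realised covariation} ($AARCV$), is a function of the observations alone. Let $\kappa(\delta)$ measure the effect of $\cS(\delta)-I$ on $Y_0$, $\alpha$ and $\sigma$; see \eqref{kappa}. We prove the following.
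\begin{itemize}
\item[(1)] The estimator is consistent in the Hilbert--Schmidt norm for every $C_0$-semigroup, however slowly $\kappa(\delta)$ tends to zero. In particular, the path of a mild solution determines its volatility, whatever the generator.
\item[(2)] If $\kappa(\delta)=\mathcal O(\delta^\gamma)$ with $0<\gamma\le1/2$, the error is $\Op(\Delta^\gamma)$, provided that a bound on $\|\cS(t)\|_\op$ is available. Otherwise we lose at most a factor $\log n$. The value of $\gamma$ is not needed, and the rate $\Delta^\gamma$ is minimax optimal even among estimators that use $\cS$.
\item[(3)] If $\kappa(\delta)=o(\delta^{1/2})$, then
\[
\Delta^{-1/2}\Big(AARCV^n_t-\int_0^t\Sigma_s\,ds\Big)\stackrel{\mathcal L-s}{\Longrightarrow}\mathcal N(0,\Gamma_t),
\]
with the same asymptotic variance $\Gamma$ as the $SARCV$. The variance can also be estimated without knowing $\cS$.
\end{itemize}
If $\|\cS(t)\|_\op\le e^{wt}$ for some $w$, then (1) and (2) also hold for the explicit estimator
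\[
RV^n_t-|C_{1,t}|,
\]
where $C_{1,t}$ is the realised autocovariance operator at lag one and $|C|=(C^*C)^{1/2}$.

To our knowledge, no consistent estimator was previously available for a general unknown semigroup. Schroers \cite{S24} extends the $SARCV$ to equations with jumps, and requires $\cA$ to be known unless the solution is strong. The closest work is that of Petersson and Schroers \cite{PS25}. They allow an unknown self-adjoint parabolic generator with additive noise, and show that $RV^n$ is then consistent thanks to the smoothing of the semigroup. Kloster and Benth \cite{KB26} replace the semigroup by a least squares estimate on a fixed finite-dimensional observation space, in a stationary long-span setting. A different line of research estimates the coefficients of specific equations with rough noise, for instance in \cite{BT20,C20,AR21} for parabolic equations and in \cite{TTZ26} for the wave equation.

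Several ingredients of our method have a history. Scalar realised variance has been corrected for a persistent drift by means of adjacent returns in \cite{ALTZ23,LRS24}. Lagged differences serve as instruments in dynamic panels \cite{AH81}, and lagged autocovariances separate signal from white noise in functional time series \cite{BYZ10,CGQ22}. Recovering a transition operator from a shift relation is the idea behind ESPRIT \cite{RK89}. These methods do not directly apply here, because the bias of $RV^n$ may diverge, its rank may be comparable to $n$, and we assume nothing about its spectrum. The main new observation is that this bias is almost invariant under $B\mapsto\cS(\Delta)B\cS(\Delta)^*$. This makes it a stable function of the autocovariances, although $\cS(\Delta)$ itself is not.

Section \ref{sec:example} presents two guiding examples. Section \ref{sec:results} defines the estimator and states the limit theorems and the lower bounds. Section \ref{sec:outline} explains the proofs, which are given in full in the appendices, and Section \ref{sec:conclusion} concludes.

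\subsection{Considerations on data}
As in \cite{BSV24}, each observation is an element of $H$ and the horizon $T$ is fixed. We assume neither stationarity nor independence of $\sigma$ and $W$, and the coefficients may depend on the path of $Y$. The spatial resolution of the data is essential: the bias is recognised through oscillations of $Y$ in directions that change with $n$. All computations take place in the span of the observations and need only their Gram matrix.

\subsection*{Preliminaries and notation}
All Hilbert spaces are real and separable. For $g,h\in H$ we write $gh^*$ for the operator $\langle h,\cdot\rangle g$, so that $h^{\otimes2}=hh^*$. The space of Hilbert--Schmidt operators on $H$ is $\cH$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$, and $E^+$ is the Moore--Penrose inverse of a finite rank operator $E$. We write $\stackrel{u.c.p.}{\longrightarrow}$ for convergence in probability uniformly on $[0,T]$, and $\stackrel{\mathcal L-s}{\Longrightarrow}$ for stable convergence in law in the Skorokhod space.

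The process $W$ is a cylindrical Wiener process on a Hilbert space $U$, defined on a filtered probability space satisfying the usual conditions. The processes $\alpha$ and $\sigma$ are predictable, with values in $H$ and $L_\HS(U,H)$, and $\int_0^T(\|\alpha_s\|+\|\sigma_s\|_\HS^2)\,ds<\infty$ almost surely. As in \cite{BSV24}, a \emph{mild It\^o process} is a continuous adapted process of the form
\begin{equation}\label{mild}
Y_t=\cS(t)Y_0+\int_0^t\cS(t-s)\,dX_s,\qquad X_t=\int_0^t\alpha_s\,ds+\int_0^t\sigma_s\,dW_s .
\end{equation}
We write $RV^n(X)$ for the realised covariation of the unobserved driver $X$.

For a vector or a Hilbert--Schmidt operator $h$, put $[h]_\delta=\sup_{0\le s\le\delta}\|(\cS(s)-I)h\|$, using the Hilbert--Schmidt norm in the second case. Define
\begin{equation}\label{kappa}
\kappa(\delta)=[Y_0]_\delta+\int_0^T[\alpha_s]_\delta\,ds+\Big(\int_0^T[\sigma_s]_\delta^2\,ds\Big)^{1/2}.
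\end{equation}
By strong continuity and dominated convergence, $\kappa(\delta)\to0$ almost surely as $\delta\downarrow0$, for every mild It\^o process. Finally, let $M_\cS=\limsup_{t\downarrow0}\|\cS(t)\|_\op\in[1,\infty)$.

\section{A motivating example: propagation at an unknown speed}\label{sec:example}

Let $\mathbb T$ be the circle and consider the transport equation
\[
dY_t=(v\,\partial_xY_t+\alpha_t)\,dt+\sigma_t\,dW_t
\]
in $H=L^2(\mathbb T)$, with an unknown Lipschitz velocity field $v$. For $v\equiv1$ this is a periodic version of the Heath--Jarrow--Morton--Musiela equation. The semigroup moves a rough profile without smoothing it, and $RV^n$ mistakes this motion for noise. The $SARCV$ cannot be formed because $v$ is unknown. Here $\|\cS(t)\|_\op\le\exp(t\|v'\|_\infty/2)$, so $M_\cS=1$.

The second example is the wave equation $\partial_{tt}u=\partial_x(v^2\partial_xu)-u+\text{noise}$, with an unknown Lipschitz speed $v>0$. It takes the form \eqref{spde} for $Y=(u,\partial_tu)$ in $H=H^1(\mathbb T)\times L^2(\mathbb T)$. The semigroup is unitary for the energy norm, but that norm depends on $v$. In the standard norm, which the statistician has to use, $M_\cS>1$ already for constant $v\ne1$. It is therefore important not to restrict the theory to quasi-contractive semigroups.

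In both examples the domain of $\cA$ contains all elements with one more derivative than those of $H$. Splitting at the frequency $1/\delta$ shows that $[h]_\delta=o(\delta^\gamma)$ if $h$ has $\gamma\in(0,1)$ additional derivatives in the Sobolev sense. So our central limit theorem applies when $Y_0$, $\alpha$ and $\sigma$ have half an additional derivative, with the integrability in time appearing in \eqref{kappa}. Consistency requires no additional derivative.

\section{Limit theorems for the $AARCV$}\label{sec:results}

\subsection{Definition of the estimator}
Let $N=\lfloor T/\Delta\rfloor$ and $x_j=Y_{j\Delta}-Y_{(j-1)\Delta}$. The realised autocovariances are
\begin{equation}\label{autocov}
C_{l,t}=\sum_{j=1}^{\ul-2}x_{j+l}x_j^*,\qquad l=0,1,2.
\end{equation}
We need two further objects. The first is a filter $Q$ that damps the directions in which the path moves slowly:
\begin{equation}\label{filter}
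\bar Y_j=\Delta\sum_{i=0}^{j-1}Y_{i\Delta},\quad
G_j=\Delta\sum_{i=1}^j\bar Y_i\bar Y_i^*,\quad
\Theta_j=(I+n^{1/4}G_j)^{-1},\quad Q=\Theta_N^{1/2}.
\end{equation}
The second is an approximate solution $L$ of an equation $LE=R$ with $\|L\|_\op\le M$. For finite rank operators $R,E$ and $M>0$, let $P$ be the spectral projection of $R^*R-M^2E^*E$ for the interval $(-\infty,0]$, and put
\begin{equation}\label{fit}
\Lambda_M(R,E)=RP\,(EP)^+ .
\end{equation}
With $R_t=C_{2,t}Q$ and $E_t=QC_{1,t}Q$, we define
\begin{equation}\label{aarcv}
AARCV^{n,M}_t=RV^n_t-\Lambda_M(R_t,E_t)\,QC_{1,t}^* .
\end{equation}

The constant $M$ can be selected from the data by a discrepancy principle in the spirit of \cite{M66}. Put
\begin{equation}\label{lambda}
u_n=\Delta\sum_{j=1}^N\langle\Theta_jx_j,x_j\rangle,\qquad
\lambda_n=\psi_n(u_n)^{1/2}+n^{-3/5},
\end{equation}
where $\psi_n(u)=u\,(1+\min\{\log^2u,\log^2(nu)\})$ and $\psi_n(0)=0$. Let $\hat M_t$ be the smallest $M\in\{1,2,4,\dots\}$ such that
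\begin{equation}\label{discrepancy}
\|\Lambda_M(R_t,E_t)E_t-R_t\|_\HS\le M\lambda_n .
\end{equation}
It exists by Lemma \ref{lem:fit}. The fully data-driven estimator is
\[
AARCV^n_t=AARCV_t^{n,\hat M_t}.
\]
These estimators need not be symmetric. All results below also hold for their symmetric parts.

\subsection{Law of large numbers and rates of convergence}
We work under the following integrability condition, which does not involve the semigroup.

\begin{assumption}\label{as:1}
Almost surely, $\int_0^T\|\alpha_s\|^2ds+\sup_{s\le T}\|\sigma_s\|_\HS<\infty$.
\end{assumption}

Our main result compares the estimator with the realised covariation of the driver.

\begin{theorem}\label{thm:main}
Let Assumption \ref{as:1} hold, and let $a_n\in(0,1]$ be deterministic numbers with $\kappa(\Delta_n)=\Op(a_n)$.
\begin{itemize}
\item[(i)] For every $M\ge5M_\cS^3$,
\[
\sup_{t\le T}\|AARCV^{n,M}_t-RV^n_t(X)\|_\HS=\Op(a_n)+o_p(\Delta^{1/2}).
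\]
\item[(ii)] For the fully data-driven estimator,
\[
\sup_{t\le T}\|AARCV^{n}_t-RV^n_t(X)\|_\HS=\Op\big(\psi_n(a_n^2)^{1/2}\big)+o_p(\Delta^{1/2}).
\]
\end{itemize}
Both statements remain true with $SARCV^n$ in place of $RV^n(X)$.
\end{theorem}

For a quasi-contractive semigroup one may take $M=5$ in (i). Since $\kappa(\delta)\to0$ always holds, the theorem contains a law of large numbers.

\begin{theorem}\label{thm:lln}
Under Assumption \ref{as:1}, for every $C_0$-semigroup,
\[
AARCV^n_t\stackrel{u.c.p.}{\longrightarrow}\int_0^t\Sigma_s\,ds\qquad\text{in }\cH .
\]
\end{theorem}

A cruder variant of the estimator is consistent without Assumption \ref{as:1}, that is, in the full generality of the law of large numbers for the $SARCV$.

\begin{proposition}\label{prop:minimal}
In the definition of $AARCV^n$, replace $Q$ by $I$ and $\lambda_n$ by $\max_j\|x_j\|^{1/2}+\Delta$. The resulting estimator converges u.c.p.\ in $\cH$ to $\int_0^t\Sigma_s\,ds$ for every mild It\^o process. In particular, two representations \eqref{mild} of the same process have the same integrated volatility, even if their semigroups differ.
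\end{proposition}

To state uniform rates, let $\mathcal P(\gamma,K)$ be the class of models \eqref{mild} for which, almost surely,
\[
\sup_{t\le T}\|\cS(t)\|_\op,\quad\|Y_0\|,\quad\Big(\int_0^T\|\alpha_s\|^2ds\Big)^{1/2},\quad\sup_{s\le T}\|\sigma_s\|_\HS,\quad\sup_{0<\delta\le T}\frac{\kappa(\delta)}{\delta^{\gamma}}
\]
are all at most $K$.

\begin{theorem}\label{thm:rates}
Let $0<\gamma\le1/2$. For $M\ge5K^3$,
\[
\lim_{y\to\infty}\limsup_{n\to\infty}\sup_{\mathcal P(\gamma,K)}\PP\Big[\sup_{t\le T}\Big\|AARCV^{n,M}_t-\int_0^t\Sigma_s\,ds\Big\|_\HS>y\,\Delta^\gamma\Big]=0 .
\]
The same holds for $AARCV^n$ if $\gamma=1/2$. For $\gamma<1/2$ it holds for $AARCV^n$ with $\Delta^\gamma\log n$ in place of $\Delta^\gamma$.
\end{theorem}

\subsection{A feasible central limit theorem}

\begin{assumption}\label{as:2}
$\kappa(\delta)=o_p(\delta^{1/2})$ as $\delta\downarrow0$.
\end{assumption}

Define operators on $\cH$ by $\Gamma_t\Psi=\int_0^t\Sigma_s(\Psi+\Psi^*)\Sigma_s\,ds$. Let $\mathcal Z$ be a continuous $\cH$-valued process on an extension of the probability space which, conditionally on $\cF$, is centred Gaussian with independent increments and covariance $\Gamma_t$ at time $t$.

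\begin{theorem}\label{thm:clt}
Under Assumptions \ref{as:1} and \ref{as:2}, for every $C_0$-semigroup,
\[
\sup_{t\le T}\|AARCV^n_t-SARCV^n_t\|_\HS=o_p(\Delta^{1/2}),
\]
and, in $\mathcal D([0,T],\cH)$,
\[
\Big(\Delta^{-1/2}\Big(AARCV^n_t-\int_0^t\Sigma_s\,ds\Big)\Big)_{t\le T}\stackrel{\mathcal L-s}{\Longrightarrow}\mathcal Z .
\]
\end{theorem}

To estimate $\Gamma$ we use the statistic of \cite[Section 3.3]{BSV24}, but with unadjusted increments:
\[
\hat\Gamma^n_t\Psi=\frac1\Delta\Big(\sum_{j=1}^{\ul}\langle x_jx_j^*,\Psi\rangle_\cH\,x_jx_j^*-\sum_{j=1}^{\ul-1}\langle x_jx_j^*,\Psi\rangle_\cH\,x_{j+1}x_{j+1}^*\Big).
\]

\begin{corollary}\label{cor:feasible}
Let Assumption \ref{as:2} hold, let $\alpha$ be locally bounded and let $\sigma$ be c\`adl\`ag. Then $\hat\Gamma^n\stackrel{u.c.p.}{\longrightarrow}\Gamma$ in the Hilbert--Schmidt norm. Consequently, for every $\Psi\in\cH$ and $t\le T$,
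\[
\frac{\langle AARCV^n_t-\int_0^t\Sigma_s\,ds,\Psi\rangle_\cH}{\big(\Delta\langle\hat\Gamma^n_t\Psi,\Psi\rangle_\cH\big)^{1/2}}\stackrel{d}{\longrightarrow}\mathcal N(0,1)
\]
conditionally on the event $\{\langle\Gamma_t\Psi,\Psi\rangle_\cH>0\}$.
\end{corollary}

\subsection{A closed form for quasi-contractive semigroups}

\begin{theorem}\label{thm:polar}
Let Assumption \ref{as:1} hold, and suppose that $\|\cS(t)\|_\op\le e^{wt}$ for all $t\ge0$ and some unknown $w\ge0$. Then, with $a_n$ as in Theorem \ref{thm:main},
\[
\sup_{t\le T}\Big\|RV^n_t-|C_{1,t}|-\int_0^t\Sigma_s\,ds\Big\|_\HS=\Op(a_n+\Delta^{1/2}).
\]
In particular, $RV^n-|C_1|$ is consistent without any spatial regularity.
\end{theorem}

This estimator does not satisfy Theorem \ref{thm:clt}. For a scalar Brownian motion, $\Delta^{-1/2}|C_{1,t}|$ converges to the modulus of a normal variable. The purpose of the filter $Q$ is to remove this contribution.

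\subsection{Is the regularity necessary?}
In this subsection $T=1$, and $H$ and $U$ are infinite-dimensional. An estimator is any measurable $\cH$-valued function of $Y_0,Y_\Delta,\dots,Y_1$.

\begin{theorem}\label{thm:lower}
Let $0<\gamma\le1/2$. There are $K,c_0>0$, depending only on $\gamma$, such that for all $n$ and all estimators $\hat V$,
\[
\sup\PP\Big[\Big\|\hat V-\int_0^1\Sigma_s\,ds\Big\|_\HS\ge c_0\Delta^\gamma\Big]\ge\frac13 .
\]
Here the supremum may be taken over either of the following subclasses of $\mathcal P(\gamma,K)$, in both of which $\alpha=0$ and $\sigma$ is deterministic and constant.
\begin{itemize}
\item[(i)] Models with $Y_0=0$ and one fixed, known unitary group $\cS$.
\item[(ii)] Models with deterministic $Y_0$ in which $\cS(t)\sigma=\sigma$ for all $t$.
\end{itemize}
\end{theorem}

By (i) and Theorem \ref{thm:rates}, the minimax rate over $\mathcal P(\gamma,K)$ is $\Delta^\gamma$ for large $K$, whether or not the semigroup is known. Part (ii) identifies the price of not knowing it. On that subclass $SARCV^n=RV^n(X)$ converges at the rate $\Delta^{1/2}$ for every initial condition. An estimator that does not use $\cS$ is limited by the regularity of $Y_0$. Thus the term $[Y_0]_\delta$ in \eqref{kappa}, which has no counterpart in the theory of the $SARCV$, cannot be omitted.

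\begin{remark}[The little $o$ in Assumption \ref{as:2}]\label{rem:littleo}
The condition $\kappa(\delta)=\mathcal O(\delta^{1/2})$ does not give a central limit theorem in $\cH$, even for the $SARCV$. Take the left shift on $L^2(\mathbb R)$, $Y_0=0$, $\alpha=0$ and $\sigma=fe^*$, with $f=\mathbf 1_{[0,1]}$ and a unit vector $e\in U$. Then $[\sigma]_\delta=\sqrt{2\delta}$ for $\delta\le1$. The sequence $\sqrt n(SARCV_1^n-\EE[SARCV_1^n])$ is tight, since it differs from $\sqrt n(RV^n_1(X)-\Sigma)$ by a centred term with second moment $\mathcal O(\Delta)$. On the other hand,
\[
\sqrt n\,(\EE[SARCV^n_1]-\Sigma)=g_nf^*+fg_n^*+\mathcal O(\Delta^{1/2}),\quad g_n=n^{3/2}\int_0^\Delta(\cS(s)f-f)\,ds .
\]
Here $\|g_n\|^2=2/3$ while $g_n\to0$ weakly. Hence $\sqrt n(SARCV_1^n-\Sigma)$ is not tight in $\cH$.

This example satisfies the hypotheses of \cite[Theorem 3.5]{BSV24}, so the Hilbert--Schmidt statement made there needs a stronger condition. The tail estimate in its proof covers the matrix entries with two large indices, but not those with only one. We do not use that theorem.
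\end{remark}

\section{Outline of the proofs}\label{sec:outline}

Write $S=\cS(\Delta)$ and $D=S-I$. Each increment splits as $x_j=\epsilon_j+z_j$, where $\epsilon_j$ is the semigroup-adjusted increment and $z_j=DY_{(j-1)\Delta}$ is predictable. Up to small errors, $RV^n=SARCV^n+B$ with $B=\sum z_jz_j^*$. The operator $B$ may be very large, so it has to be estimated with a small absolute error.

\subsection{Comments on the law of large numbers}
The recursion $z_{j+1}=Sz_j+D\epsilon_j$ yields three relations:
\begin{equation}\label{three}
C_1\approx SB,\qquad C_2\approx SC_1,\qquad SBS^*\approx B .
\end{equation}
Their errors are martingale, boundary and discretisation terms, which vanish even when $B$ diverges. If $S$ is an isometry, the first relation is a polar decomposition and gives $B\approx|C_1|$. For a contraction, the energy that $S$ dissipates along the sequence $(z_j)$ is small, and the same formula holds. This is Theorem \ref{thm:polar}.

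In general, \eqref{three} gives $B\approx SC_1^*$ and $C_1^*\approx C_1S^{*2}$. Let $L$ be \emph{any} operator of moderate norm with $LC_1\approx C_2$. Then
\[
LC_1^*\approx LC_1S^{*2}\approx SC_1S^{*2}\approx SC_1^*\approx B .
\]
So $L$ need not be close to $S$, and no small singular value of $C_1$ enters the error. Formula \eqref{fit} produces such an $L$.

\subsection{Comments on the central limit theorem}
The errors in the first two relations of \eqref{three} contain $\sum\epsilon_{j+l}\epsilon_j^*$, which is of exact order $\Delta^{1/2}$. This noise is concentrated near the range of the volatility, on which $Q$ tends to zero (Lemma \ref{lem:u}). We must then show that applying $Q$ loses no information on $B$. Let $\Phi$ be the average of $I,S,\dots,S^{\ell-1}$ with $\ell\approx n^{4/5}$, and let $\Pi=I-\Phi^2$. Summation by parts gives $\Pi B\approx B$. Moreover $\Pi Q^{-1}$ is bounded, because time integrals of a mild solution lie in the domain of the generator (Lemma \ref{lem:filter}). Hence the previous argument goes through with $S\Pi Q^{-1}$ in the role of $S$. The operators $\Phi$ and $\Pi$ appear only in the proof.

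\section{Conclusion}\label{sec:conclusion}

The semigroup adjustment can be replaced by a correction computed from the data. The resulting theory has three regimes.
\begin{itemize}
\item[(i)] In general, $AARCV^n$ satisfies the law of large numbers.
\item[(ii)] If $\kappa(\delta)=\mathcal O(\delta^\gamma)$ with $\gamma\le1/2$, the minimax rate $\Delta^\gamma$ is attained by $AARCV^{n,M}$, and up to a logarithm by $AARCV^n$.
\item[(iii)] If $\kappa(\delta)=o(\delta^{1/2})$, then $AARCV^n$ and $SARCV^n$ are asymptotically equivalent and satisfy a feasible central limit theorem.
\end{itemize}
Several questions remain open.

\emph{Adaptation.} We do not know whether some loss is unavoidable for $\gamma<1/2$ when no bound on $M_\cS$ is given.

\emph{Smooth functionals.} In \cite[Theorem 3.2]{BSV24} the regularity is placed on the test functional instead of the volatility. We have not proved an analogue of that result for an unknown semigroup.

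\emph{Sampling, jumps and noise.} We have treated exact functional observations of a continuous process. The spatial resolution needed to retain the rates, and the effects of jumps and measurement errors, remain to be determined.

\appendix

\section{Notation}\label{app:notation}

Put $S=\cS(\Delta)$, $D=S-I$ and $\cI_j=((j-1)\Delta,j\Delta]$. For $1\le j\le N$ let
\[
\epsilon_j=\int_{\cI_j}\cS(j\Delta-s)\,dX_s,\qquad z_j=DY_{(j-1)\Delta},\qquad\xi_j=X_{j\Delta}-X_{(j-1)\Delta}.
\]
Since $Y_{j\Delta}=SY_{(j-1)\Delta}+\epsilon_j$, we have
\begin{equation}\label{rec}
x_j=\epsilon_j+z_j,\qquad z_{j+1}=Sz_j+D\epsilon_j,\qquad x_{j+1}-Sx_j=\epsilon_{j+1}-\epsilon_j .
\end{equation}
For $t\in[0,T]$ let $r=\max\{\ul-2,0\}$. We suppress $t$ and write $C_l=C_{l,t}$ and
\begin{gather*}
V=\sum_{j\le r}\epsilon_j\epsilon_j^*,\qquad B=\sum_{j\le r}z_jz_j^*,\qquad Z=\sum_{j\le r}\epsilon_jz_j^*,\\
A=\sum_{j\le r}z_{j+1}x_j^*,\qquad F_l=\sum_{j\le r}\epsilon_{j+l}x_j^*\quad(l=1,2).
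\end{gather*}
For operators depending on $t$, the symbols $\Op$ and $o_p$ refer to the supremum over $t\le T$ of the Hilbert--Schmidt norm. The sequence $a_n$ is as in Theorem \ref{thm:main}, and $\approx$ means equality up to $\Op(a_n)+o_p(\Delta^{1/2})$. Sums and maxima over $j$ with no stated range run from $1$ to $N$. A sequence indexed by $j$ is called predictable if its $j$th term is $\cF_{(j-1)\Delta}$-measurable.

The following identities are exact consequences of \eqref{rec}:
\begin{align}
C_0&=V+B+Z+Z^*,\label{id0}\\
C_1&=F_1+A,\qquad A=SB+SZ^*+DV+DZ,\label{id1}\\
C_2-SC_1&=F_2-F_1,\label{id2}\\
B-SBS^*&=DZS^*+SZ^*D^*+DVD^*+z_1z_1^*-z_{r+1}z_{r+1}^*,\label{id3}\\
SC_0-C_1&=V+Z-F_1.\label{id4}
\end{align}
To obtain \eqref{id3}, expand $\sum_{j\le r}z_{j+1}z_{j+1}^*=B+z_{r+1}z_{r+1}^*-z_1z_1^*$ using the second recursion.

\section{Technical tools}

\subsection{Localisation}
Let Assumption \ref{as:1} hold. Multiply $Y_0$, $\alpha_s$ and $\sigma_s$ by the indicators of
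\[
\{\|Y_0\|\le K\},\qquad\Big\{\int_0^s\|\alpha_v\|^2dv\le K^2\Big\},\qquad\{\|\sigma_s\|_\HS\le K\},
\]
respectively. This does not increase $\kappa$. It leaves $X$ and $Y$ unchanged on an event whose probability tends to one as $K\to\infty$. Except in the proofs of Proposition \ref{prop:minimal} and Theorem \ref{thm:lower}, we may and do assume that
\begin{equation}\label{loc}
\|Y_0\|\le K,\quad\int_0^T\|\alpha_s\|^2ds\le K^2,\quad\sup_{s\le T}\|\sigma_s\|_\HS\le K,\quad\sup_{t\le T}\|\cS(t)\|_\op\le K .
\end{equation}
The letter $c$ denotes constants that do not depend on $n$ and depend on the model only through $K$ and $T$.

We use the Burkholder--Davis--Gundy (BDG) inequality and the maximal inequality \cite[Proposition 7.3]{DPZ14}: for $p>2$ and predictable $\varphi$,
\begin{equation}\label{maxineq}
\EE\sup_{t\le T}\Big\|\int_0^t\cS(t-s)\varphi_s\,dW_s\Big\|^p\le c_p\,\EE\int_0^T\|\varphi_s\|_\HS^p\,ds .
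\end{equation}
Thus $\sup_t\|Y_t\|$ has moments of all orders.

\subsection{Estimates for increments}
Split $\epsilon_j=b_j+m_j$ into its Lebesgue and stochastic integrals. By \eqref{loc},
\begin{equation}\label{bm}
\sum_j\|b_j\|^2\le c\Delta,\qquad\EE[m_j\mid\cF_{(j-1)\Delta}]=0,\qquad\EE[\|m_j\|^2\mid\cF_{(j-1)\Delta}]\le c\Delta .
\end{equation}

\begin{lemma}\label{lem:incr}
\begin{itemize}
\item[(a)] $\sum_j(\|\epsilon_j\|^2+\|\xi_j\|^2)=\Op(1)$ and $\max_j\|\epsilon_j\|^2=\Op(\Delta^{3/4})$.
\item[(b)] $\sum_j(\|\epsilon_j-\xi_j\|^2+\|D\epsilon_j\|^2)=\Op(a_n^2)$.
\item[(c)] $\Delta\sum_j\|z_j\|^4=\Op(a_n^4)$, $\Delta\sum_j\|z_j\|^2=\Op(a_n^2)$ and $\max_j\|z_j\|^2=\Op(a_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{bm}, from its analogue for $\xi_j$, and from the bound $\EE\max_j\|m_j\|^8\le\sum_j\EE\|m_j\|^8\le c\Delta^3$.

For (b) and (c), fix $y>0$. Let $\sigma'_s=\sigma_s$ as long as $\int_0^s[\sigma_v]_\Delta^2dv\le y^2a_n^2$, and $\sigma'_s=0$ afterwards. On the event $\{\kappa(\Delta)\le ya_n\}$, whose probability is close to one for large $y$, we may replace $\sigma$ by $\sigma'$ in all stochastic integrals. The stochastic integrals in (b) then have total second moment at most $cy^2a_n^2$, by It\^o's isometry. The Lebesgue integrals contribute at most $c(\int_0^T[\alpha_s]_\Delta ds)^2\le c\kappa(\Delta)^2$.

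For (c), note that $D$ commutes with $\cS$. Hence on the same event
\[
\|DY_t\|\le c\kappa(\Delta)+\|\eta_t\|,\qquad\eta_t=\int_0^t\cS(t-s)D\sigma'_s\,dW_s .
\]
For fixed $t$, BDG gives $\EE\|\eta_t\|^4\le cy^4a_n^4$. This proves the first claim, and the second follows by Cauchy--Schwarz. Since $\|D\sigma_s'\|_\HS\le c$, \eqref{maxineq} gives $\EE\sup_t\|\eta_t\|^4\le cy^2a_n^2$. This proves the third.
\end{proof}

The filter $Q$ depends on the whole sample. The next lemma handles this by monotonicity, an argument familiar from stochastic regression \cite{LW82}.

\begin{lemma}\label{lem:mart}
Let $(w_j)$ be a predictable $H$-valued sequence with moments of all orders, and let $I\ge\Xi_1\ge\dots\ge\Xi_N\ge0$ be predictable operators. Put $v_k=\Delta\sum_{j\le k}\langle\Xi_jw_j,w_j\rangle$. Then for all $v,y>0$,
\[
\PP\Big[\max_{k\le N}\Big\|\sum_{j\le k}\epsilon_jw_j^*\,\Xi_N^{1/2}\Big\|_\HS^2>y,\ v_N\le v\Big]\le\frac{cv}y .
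\]
If all $\Xi_j$ equal $I$, the same bound holds for $\max_k|\sum_{j\le k}\langle\epsilon_j,w_j\rangle|^2$.
\end{lemma}

\begin{proof}
Let $\mathcal M_k=\sum_{j\le k}m_jw_j^*$ and $q_k=\tr(\mathcal M_k\Xi_k\mathcal M_k^*)$. Then $\|\mathcal M_k\Xi_N^{1/2}\|_\HS^2\le q_k$. By predictability, \eqref{bm} and $\Xi_k\le\Xi_{k-1}$,
\[
\EE[q_k\mid\cF_{(k-1)\Delta}]\le q_{k-1}+c(v_k-v_{k-1}).
\]
Since $(v_k)$ is predictable, $\tau=\max\{k\le N:v_k\le v\}$ is a stopping time. The process $q_{k\wedge\tau}+c(v-v_{k\wedge\tau})$ is a nonnegative supermartingale that starts at $cv$. Its maximal inequality gives the claim with $m_j$ in place of $\epsilon_j$.

By Cauchy--Schwarz and \eqref{bm}, $\|\sum_{j\le k}b_jw_j^*\Xi_N^{1/2}\|_\HS^2\le cv_N$. This is at most $y/4$ on $\{v_N\le v\}$, unless $y<4cv$, in which case the claim is trivial. The scalar statement is proved in the same way, with $q_k=(\sum_{j\le k}\langle m_j,w_j\rangle)^2$.
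\end{proof}

\subsection{Bounded solutions of operator equations}
The next lemma is deterministic. Its first step is the factorisation of Douglas \cite{D66}.

\begin{lemma}\label{lem:fit}
Let $R,E$ have finite rank and write $\Lambda_M=\Lambda_M(R,E)$. Then $\|\Lambda_M\|_\op\le M$. Moreover, let $L_0$ be a bounded operator and $\rho=\|R-L_0E\|_\HS$.
\begin{itemize}
\item[(a)] If $M\ge2\|L_0\|_\op$, then $\|\Lambda_ME-R\|_\HS\le4\rho$.
\item[(b)] For $\lambda>0$, the smallest $M\in\{1,2,4,\dots\}$ with $\|\Lambda_ME-R\|_\HS\le M\lambda$ is at most $2\max\{1,2\|L_0\|_\op,4\rho/\lambda\}$.
\item[(c)] For all bounded $L,L_1$ and all $E'\in\cH$,
\[
\|(L-L_0)E'\|_\HS\le\|L-L_0\|_\op\|E'-EL_1\|_\HS+\|L_1\|_\op\big(\|LE-R\|_\HS+\rho\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By the definition of $P$, we have $\|RPh\|\le M\|EPh\|$ for all $h$. Hence $\Lambda_M$ maps $EPh$ to $RPh$ and vanishes on $(\ran EP)^\perp$, so that $\|\Lambda_M\|_\op\le M$.

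For (a), put $P'=I-P$. The operator $P'(R^*R-M^2E^*E)P'$ is positive, so its trace is nonnegative. Thus
\[
M\|EP'\|_\HS\le\|RP'\|_\HS\le\tfrac M2\|EP'\|_\HS+\rho .
\]
It follows that $M\|EP'\|_\HS\le2\rho$ and $\|RP'\|_\HS\le2\rho$. Since $\Lambda_ME-R=\Lambda_MEP'-RP'$, we obtain (a). Part (b) follows from (a). Part (c) follows from
\[
(L-L_0)E'=(L-L_0)(E'-EL_1)+(LE-R)L_1+(R-L_0E)L_1.\qedhere
\]
\end{proof}

\subsection{The realised covariation of the driver}
The following is the central limit theorem of \cite{BSV24} for the trivial semigroup. In view of Remark \ref{rem:littleo}, we include its reduction to finite dimensions.

\begin{lemma}\label{lem:driver}
Let $\zeta^n_t=\Delta^{-1/2}(RV^n_t(X)-\int_0^t\Sigma_s\,ds)$. Then $\EE\sup_t\|\zeta_t^n\|_\HS\le c$ and $\zeta^n\stackrel{\mathcal L-s}{\Longrightarrow}\mathcal Z$.
\end{lemma}

\begin{proof}
For a deterministic orthogonal projection $p$, let
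\[
e(p)=\Big(\EE\int_0^T\|p\sigma_s\|_\HS^4ds\Big)^{1/4}+\Big(\EE\int_0^T\|p\alpha_s\|^2ds\Big)^{1/2}.
\]
Split $\xi_j=\beta_j+\mu_j$ into its Lebesgue and stochastic integrals. The operators $p\mu_j\mu_j^*-\int_{\cI_j}p\Sigma_sds$ are martingale differences. BDG gives $\EE\|\mu_j\|^4\le c\Delta^2$ and $\EE\|p\mu_j\|^4\le c\Delta\,\EE\int_{\cI_j}\|p\sigma_s\|_\HS^4ds$. By Cauchy--Schwarz, the second moments of these martingale differences sum to at most $c\Delta e(p)^2$. Also
\[
\EE\sum_j\big(\|p\beta_j\|\|\xi_j\|+\|p\mu_j\|\|\beta_j\|\big)\le c\Delta^{1/2}e(p).
\]
Doob's inequality now yields
\begin{equation}\label{tail}
\EE\sup_t\|p\zeta^n_t\|_\HS\le c\,e(p)+c\Delta^{1/2},
\end{equation}
where the last term accounts for the incomplete interval before $t$. The choice $p=I$ proves the first claim.

Let $p_k\uparrow I$ be projections of finite rank. By the central limit theorem for the realised covariation of a finite-dimensional continuous It\^o semimartingale \cite[Theorem 5.4.2]{JP12}, $p_k\zeta^np_k$ converges stably to $p_k\mathcal Zp_k$ for each $k$. As $\zeta^n_t$ is symmetric,
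\[
\|\zeta^n_t-p_k\zeta_t^np_k\|_\HS\le2\|(I-p_k)\zeta^n_t\|_\HS .
\]
Moreover $e(I-p_k)\to0$, and $p_k\mathcal Zp_k\to\mathcal Z$ uniformly on $[0,T]$. The second claim follows from \eqref{tail} and the approximation theorem \cite[Theorem 3.2]{Bil99}, applied under $\PP[\,\cdot\mid F]$ for each $F\in\cF$ of positive probability.
\end{proof}

\section{Proofs of the laws of large numbers and the rates}

\subsection{The three relations}

\begin{lemma}\label{lem:relations}
We have $Z=\Op(a_n)$, $F_1=\Op(a_n+\Delta^{1/2})$ and $SARCV^n-RV^n(X)=\Op(a_n)$. Moreover, up to errors $\Op(a_n+\Delta^{3/4})$,
\[
V=RV^n(X),\qquad RV^n-B=RV^n(X),\qquad A=SB,\qquad SBS^*=B .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:incr}, $\Delta\sum_j\|z_j\|^2=\Op(a_n^2)$ and $\Delta\sum_j\|x_j\|^2=\Op(a_n^2+\Delta)$. Lemma \ref{lem:mart} with $\Xi_j=I$, and with $w_j=z_j$ or $w_j=x_{j-1}$, gives the bounds on $Z$ and $F_1$. By Cauchy--Schwarz and Lemma \ref{lem:incr}(a),(b), both $DV$ and $SARCV^n-RV^n(X)$ are $\Op(a_n)$. The differences $RV^n-C_0$ and $SARCV^n-V$ consist of at most two summands each, and
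\[
\max_j\big(\|x_j\|^2+\|\epsilon_j\|^2+\|z_j\|^2\big)=\Op(a_n+\Delta^{3/4}).
\]
Insert these bounds in \eqref{id0}, \eqref{id1} and \eqref{id3}.
\end{proof}

\subsection{The filter removes the noise}

\begin{lemma}\label{lem:u}
We have $u_n=\Op(a_n^2)+o_p(\Delta)$.
\end{lemma}

\begin{proof}
Since $\Theta_j\le I$,
\begin{equation}\label{ubound}
u_n\le2\Delta\sum_j\|z_j\|^2+2\Delta\sum_j\langle\Theta_j\epsilon_j,\epsilon_j\rangle .
\end{equation}
The first term is $\Op(a_n^2)$. It remains to show that $\sum_j\langle\Theta_j\epsilon_j,\epsilon_j\rangle\to0$ in probability. This statement does not involve $a_n$, so in proving it we may choose $a_n\to0$. By Lemma \ref{lem:incr}(b) we can then replace $\epsilon_j$ by $\xi_j$, whose Lebesgue part contributes at most $c\Delta$. The sequence $(\Theta_j)$ is predictable. By It\^o's isometry and dominated convergence, it suffices to prove that
\begin{equation}\label{strong}
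\|\Theta_{\lceil s/\Delta\rceil}^{1/2}\sigma_s\|_\HS\to0\qquad\text{for $\PP\otimes ds$-almost all }(\omega,s).
\end{equation}
Let $H_s$ be the closed span of $\{Y_v:v\le s\}$, and let $\pi_s$ be the orthogonal projection onto $H_s$.

\emph{Step 1: $\ran\sigma_s\subset H_s$ for almost all $(\omega,s)$.} Fix a rational $t\le T$. All $x_j$ with $j\le r$ lie in $H_t$, so $C_0(I-\pi_t)=C_1(I-\pi_t)=0$. By \eqref{id4} and Lemma \ref{lem:relations},
\[
V(I-\pi_t)=(F_1-Z)(I-\pi_t)\to0
\]
in probability. Also $V\to\int_0^t\Sigma_sds$, by Lemmas \ref{lem:relations} and \ref{lem:driver}. Hence $\int_0^t\Sigma_sds\,(I-\pi_t)=0$, and so $\int_0^t\|(I-\pi_t)\sigma_s\|_\HS^2ds=0$ almost surely. Therefore $\ran\sigma_s\subset\bigcap_{t>s}H_t$ for almost all $(\omega,s)$.

For an orthonormal basis $(e_i)$, the function $t\mapsto\sum_i2^{-i}\|\pi_te_i\|^2$ is nondecreasing, so it has at most countably many discontinuities. At each point of continuity $s$ we have $\bigcap_{t>s}H_t=H_s$. This proves Step 1.

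\emph{Step 2: $\Theta^{1/2}_{\lceil s/\Delta\rceil}\to0$ strongly on $H_s$ for $0<s<T$.} Put $j=\lceil s/\Delta\rceil$. By continuity of $Y$, the operator $G_j$ converges in norm to
\[
G(s)=\int_0^s\Big(\int_0^vY_u\,du\Big)^{\otimes2}dv .
\]
A vector lies in the kernel of $G(s)$ exactly when it is orthogonal to $Y_v$ for all $v\le s$. So the range of $G(s)$ is dense in $H_s$. For $h\in H$, the spectral theorem gives
\[
\|\Theta_j^{1/2}G(s)h\|\le n^{-1/8}\|G_j\|_\op^{1/2}\|h\|+\|(G(s)-G_j)h\|\to0 .
\]
Since $\|\Theta_j\|_\op\le1$, Step 2 follows. As $\sigma_s$ is Hilbert--Schmidt, the two steps imply \eqref{strong}.
\end{proof}

\subsection{The filter retains the bias}
Let $\ell=\lceil n^{4/5}\rceil$, with $n$ so large that $\ell\Delta\le T$. Define
\[
\Phi=\frac1\ell\sum_{k=0}^{\ell-1}S^k,\qquad\Pi=I-\Phi^2,\qquad J=\Pi Q^{-1}.
\]
The operators $S$, $D$, $\Phi$ and $\Pi$ commute and have norm at most $c$. We have $JQ=\Pi$ and $QJ^*=\Pi^*$.

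\begin{lemma}\label{lem:filter}
We have $\Phi^2A=\Op(n^{-3/5})$ and $\|J\|_\op^2\le\|\Pi\|_\op^2+\Op(n^{-3/20})$.
\end{lemma}

\begin{proof}
Write $y_j=Y_{j\Delta}$, so that $A=D\sum_{j\le r}y_jx_j^*$. Since $y_jx_j^*+x_jy_{j-1}^*=y_jy_j^*-y_{j-1}y_{j-1}^*$ and $x_j=\epsilon_j+Dy_{j-1}$, we get
\[
A=D\Big(y_ry_r^*-y_0y_0^*-\sum_{j\le r}\epsilon_jy_{j-1}^*\Big)-D^2\sum_{j\le r}y_{j-1}y_{j-1}^* .
\]
The bracket is $\Op(1)$ by Lemma \ref{lem:mart}, and the last sum is $\Op(n)$. Furthermore $\Phi D=(S^\ell-I)/\ell$ has norm at most $c/\ell$. Hence $\Phi^2A=\Op(1/\ell+n/\ell^2)=\Op(n^{-3/5})$.

Next, $I-\Phi=-\ell^{-1}\sum_{k<\ell}\sum_{i<k}S^iD$ and $\Pi=(I+\Phi)(I-\Phi)$. So $\|\Pi h\|\le c\ell\|Dh\|$ for all $h\in H$. Moreover,
\[
D\bar Y_k=\Delta\sum_{j\le k}z_j=\Delta\Big(y_k-y_0-\sum_{j\le k}\epsilon_j\Big),
\]
so $\max_k\|D\bar Y_k\|=\Op(\Delta)$ by \eqref{bm} and Doob's inequality. Thus $\max_k\|\Pi\bar Y_k\|=\Op(n^{-1/5})$, and
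\[
\|J\|_\op^2=\|\Pi(I+n^{1/4}G_N)\Pi^*\|_\op\le\|\Pi\|_\op^2+n^{1/4}\,T\max_k\|\Pi\bar Y_k\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We apply Lemma \ref{lem:fit} with
\[
R=C_2Q,\quad E=QC_1Q,\quad E'=QC_1^*,\quad L_0=SJ,\quad L_1=J^*S^{*2}.
\]
Since $\ell\Delta\to0$, both $\|S\|_\op$ and $\|\Phi\|_\op$ are at most $M_\cS+o(1)$. By Lemma \ref{lem:filter},
\begin{equation}\label{Lbound}
\|L_0\|_\op\le M_\cS(1+M_\cS^2)+o_p(1)\le2M_\cS^3+o_p(1),\qquad\|L_1\|_\op=\Op(1).
\end{equation}

\emph{Step 1: the residual of $L_0$.} Let $f_n=\sup_t(\|F_1Q\|_\HS^2+\|F_2Q\|_\HS^2)$. For $l=1,2$, apply Lemma \ref{lem:mart} with $w_j=x_{j-l}$ and $\Xi_j=\Theta_{j-l}$, taking $w_j=0$ and $\Xi_j=I$ for $j\le l$. Then $v_N\le u_n$ and $Q^2\le\Xi_N$. Hence
\begin{equation}\label{fn}
\PP[f_n>y,\ u_n\le v]\le cv/y\qquad(v,y>0).
\end{equation}
With Lemma \ref{lem:u}, this shows that $F_1Q\approx0$ and $F_2Q\approx0$. By \eqref{id1} and \eqref{id2},
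\[
R-L_0E=(C_2-S\Pi C_1)Q=(F_2-F_1)Q+S\Phi^2F_1Q+S\Phi^2AQ .
\]
So by Lemma \ref{lem:filter},
\begin{equation}\label{rho}
\rho_n:=\sup_t\|R-L_0E\|_\HS\le cf_n^{1/2}+\Op(n^{-3/5}).
\end{equation}
In particular $\rho_n=\Op(a_n)+o_p(\Delta^{1/2})$.

\emph{Step 2: $E'\approx EL_1$ and $L_0E'\approx B$.} Lemmas \ref{lem:relations} and \ref{lem:filter} give
\[
\Phi^2B\approx\Phi^2SBS^*\approx\Phi^2AS^*\approx0 .
\]
Taking adjoints, $B\Pi^*\approx B$. Since $F_1\Pi^*=F_1QJ^*\approx0$, it follows that
\[
C_1\Pi^*\approx A\Pi^*\approx SB\Pi^*\approx SB .
\]
Consequently,
\[
EL_1=QC_1\Pi^*S^{*2}\approx Q(SBS^*)S^*\approx QBS^*,\qquad E'=(F_1Q)^*+QA^*\approx QBS^*,
\]
and
\[
L_0E'=S\Pi C_1^*=S(C_1\Pi^*)^*\approx SBS^*\approx B .
\]

\emph{Step 3: proof of (i).} Let $L=\Lambda_M(R,E)$. By \eqref{Lbound}, $M\ge2\|L_0\|_\op$ with probability tending to one. On this event Lemma \ref{lem:fit}(a) gives $\|LE-R\|_\HS\le4\rho_n$ for all $t$. Lemma \ref{lem:fit}(c) and Steps 1 and 2 yield $LE'\approx L_0E'\approx B$. By Lemma \ref{lem:relations},
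\[
AARCV^{n,M}=RV^n-LE'\approx RV^n-B\approx RV^n(X).
\]

\emph{Step 4: proof of (ii).} The function $\psi_1(u)=u(1+\log^2u)$ has derivative $(1+\log u)^2\ge0$, and $\psi_1(yu)\le2\psi_1(y)\psi_1(u)$. Since $\psi_n(u)=\min\{\psi_1(u),\psi_1(nu)/n\}$, the function $\psi_n$ is nondecreasing and
\begin{equation}\label{psi}
\psi_n(yu)\le2\psi_1(y)\psi_n(u).
\end{equation}
By \eqref{fn}, $f_n=0$ almost surely on $\{u_n=0\}$. Applying \eqref{fn} on each of the events $\{2^k<u_n\le2^{k+1}\}$, we obtain
\begin{align*}
\PP[f_n>y\psi_n(u_n)]&\le\frac cy\sum_{k\in\mathbb Z}\frac{2^k}{\psi_n(2^k)}\\
&\le\frac cy\sum_{k\in\mathbb Z}\Big(\frac1{1+\log^2(2^k)}+\frac1{1+\log^2(n2^k)}\Big)\le\frac cy .
\end{align*}
Together with \eqref{rho}, this shows that $\rho_n/\lambda_n=\Op(1)$. By Lemma \ref{lem:fit}(b) and \eqref{Lbound}, $\sup_t\hat M_t=\Op(1)$.

The operator $L=\Lambda_{\hat M_t}(R,E)$ satisfies $\|L\|_\op\le\hat M_t$ and $\|LE-R\|_\HS\le\hat M_t\lambda_n$. As in Step 3, we conclude that
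\[
AARCV^n-RV^n(X)=\Op(a_n)+o_p(\Delta^{1/2})+\Op(1)\,\lambda_n .
\]
By Lemma \ref{lem:u} there are deterministic numbers $d_n\to0$ with $u_n=\Op(\max\{a_n^2,d_n\Delta\})$. We have $\psi_n(d_n\Delta)\le\Delta\psi_1(d_n)=o(\Delta)$. Hence \eqref{psi} gives
\[
\lambda_n=\Op\big(\psi_n(a_n^2)^{1/2}\big)+o_p(\Delta^{1/2}).
\]
Since $\psi_n(a_n^2)\ge a_n^2$, this proves (ii). The last sentence of the theorem follows from Lemma \ref{lem:relations}. \qed

\subsection{Proofs of Theorems \ref{thm:lln} and \ref{thm:rates}}
As $\kappa(\Delta_n)\to0$ almost surely, we can choose $a_n\to0$. Then $\psi_n(a_n^2)\le\psi_1(a_n^2)\to0$. Theorem \ref{thm:lln} follows from Theorem \ref{thm:main}(ii) and Lemma \ref{lem:driver}.

On $\mathcal P(\gamma,K)$, condition \eqref{loc} holds without localisation, and $\kappa(\Delta)\le Ka_n$ for $a_n=\Delta^\gamma\ge\Delta^{1/2}$. Every estimate in the proof of Theorem \ref{thm:main} has constants that depend only on $K$ and $T$, with two exceptions. In place of Lemma \ref{lem:u}, we use the uniform bound $u_n=\Op(a_n^2+\Delta)$, which follows from \eqref{ubound}. In \eqref{Lbound}, we replace $M_\cS$ by $K$, after which the $o_p(1)$ term is uniform by Lemma \ref{lem:filter}. Finally, $\psi_n(\Delta)=\Delta$ and $\psi_n(\Delta^{2\gamma})\le\Delta^{2\gamma}(1+\log^2n)$. Together with the moment bound in Lemma \ref{lem:driver}, this proves Theorem \ref{thm:rates}. \qed

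\subsection{Proof of Proposition \ref{prop:minimal}}
Set the coefficients to zero after the first time at which $\int_0^t(\|\alpha_s\|+\|\sigma_s\|_\HS^2)\,ds$ reaches $K$. The process remains continuous, so we may assume that this integral is bounded by $K$. Then $\EE\sum_j\|\epsilon_j\|^2\le c$, and $\EE\sum_j\|D\epsilon_j\|^2\to0$ by dominated convergence. Hence $DV=o_p(1)$.

The path of $Y$ is continuous and has compact range. Therefore $h_n=\max_j\|x_j\|$ and $\max_j\|z_j\|$ tend to zero almost surely. For any predictable $(w_j)$, replace $w_j$ by $w_j\mathbf 1_{\{\|w_j\|\le v\}}$ and use the inequalities of Doob and Markov to get
\[
\PP\Big[\max_k\Big\|\sum_{j\le k}\epsilon_jw_j^*\Big\|_\HS>y,\ \max_j\|w_j\|\le v\Big]\le\frac{cv}y .
\]
So $Z$, $F_1$ and $F_2$ are $o_p(1)$. Summing over the events $\{2^{-k-1}<h_n\le2^{-k}\}$, $k\ge0$, also gives
\[
\PP\Big[\sup_t\|F_l\|_\HS>yh_n^{1/2},\ h_n\le1\Big]\le\frac cy\sum_{k\ge0}2^{-k/2}\le\frac cy .
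\]
By \eqref{id2}, $\sup_t\|C_2-SC_1\|_\HS/\lambda_n=\Op(1)$ for the modified threshold $\lambda_n$, and $\lambda_n\to0$.

By \eqref{id0}, \eqref{id1} and \eqref{id3}, the relations $RV^n=SARCV^n+B$, $C_1=SB$ and $SBS^*=B$ hold up to $o_p(1)$. Thus $C_1^*-C_1S^{*2}=o_p(1)$ and $SC_1^*=B+o_p(1)$. Apply Lemma \ref{lem:fit}(b),(c) with $R=C_2$, $E=C_1$, $E'=C_1^*$, $L_0=S$ and $L_1=S^{*2}$. It shows that $\sup_t\hat M_t=\Op(1)$ and that the estimator equals $SARCV^n+o_p(1)$. The claim follows because $SARCV^n_t\stackrel{u.c.p.}{\longrightarrow}\int_0^t\Sigma_sds$ for every mild It\^o process; see \cite{BSV22} and \cite[Theorem 3.1]{BSV24}. \qed

\section{Proofs of the central limit theorems}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Assumption \ref{as:2} we can choose $a_n=o(\Delta^{1/2})$. Then $\psi_n(a_n^2)\le\Delta\psi_1(na_n^2)=o(\Delta)$. By Theorem \ref{thm:main}(ii), $AARCV^n$ differs from both $SARCV^n$ and $RV^n(X)$ by $o_p(\Delta^{1/2})$. Now apply Lemma \ref{lem:driver}.
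\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:feasible}]
The hypotheses imply Assumption \ref{as:1}. For a sequence $w=(w_j)$ in $H$, let $\|w\|_*=(n\sum_j\|w_j\|^4)^{1/4}$. Let $\hat\Gamma(w)$ be the statistic $\hat\Gamma^n$ computed from $w$ instead of $(x_j)$. By H\"older's inequality,
\begin{equation}\label{lip}
\sup_t\|\hat\Gamma_t(w)-\hat\Gamma_t(w')\|_\HS\le8\|w-w'\|_*\max\{\|w\|_*,\|w'\|_*\}^3 .
\end{equation}
With $a_n=o(\Delta^{1/2})$, Lemma \ref{lem:incr}(c) gives $\|z\|_*^4=\Op(n^2a_n^4)=o_p(1)$. Let $p_k\uparrow I$ be projections of finite rank. Under \eqref{loc}, BDG gives $\EE\|\xi\|_*^4\le c$ and
\begin{align*}
\EE\|\epsilon-\xi\|_*^4&\le c\,\EE\int_0^T[\sigma_s]_\Delta^4\,ds+c\Delta,\\
\EE\|\xi-p_k\xi\|_*^4&\le c\,\EE\int_0^T\|(I-p_k)\sigma_s\|_\HS^4\,ds+c\Delta .
\end{align*}
So $\|x-p_k\xi\|_*\to0$ in probability as $n\to\infty$ and then $k\to\infty$. This conclusion passes to the original, unlocalised process.

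For that process, the law of large numbers for multipower variations of finite-dimensional It\^o semimartingales \cite[Theorem 8.4.1]{JP12} shows that $\hat\Gamma(p_k\xi)$ converges u.c.p.\ to the operator obtained from $\Gamma$ on replacing $\Sigma_s$ by $p_k\Sigma_sp_k$. These operators converge to $\Gamma$ as $k\to\infty$. By \eqref{lip}, $\hat\Gamma^n\stackrel{u.c.p.}{\longrightarrow}\Gamma$. The second claim follows from this and the stable convergence in Theorem \ref{thm:clt}.
\end{proof}

\section{Remaining proofs}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
We use the inequality of Araki and Yamagami \cite{AY81}: $\||C|-|C'|\|_\HS\le\sqrt2\,\|C-C'\|_\HS$ for bounded operators $C,C'$.

The operator $S_0=e^{-w\Delta}S$ is a contraction, and $\Delta\tr B=\Op(a_n^2)$ by Lemma \ref{lem:incr}(c). By Lemma \ref{lem:relations}, $C_1=S_0B+\Op(a_n+\Delta^{1/2})$. Therefore
\[
|C_1|=|S_0B|+\Op(a_n+\Delta^{1/2}).
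\]
In view of Lemmas \ref{lem:relations} and \ref{lem:driver}, it remains to prove that $B-|S_0B|=\Op(a_n)$.

Since $BS_0^*S_0B\le B^2$ and the square root is operator monotone, $B-|S_0B|\ge0$. Since $S_0^*$ is a contraction, $\tr|S_0B|\ge\tr(S_0^*S_0B)$. Hence
\[
\big\|B-|S_0B|\big\|_\HS\le\tr B-\tr(S_0^*S_0B)\le\sum_{j\le r}\big(\|z_j\|^2-\|Sz_j\|^2\big)+2w\Delta\|S\|_\op^2\tr B .
\]
By \eqref{rec}, the last sum equals
\[
\|z_1\|^2-\|z_{r+1}\|^2+2\sum_{j\le r}\langle\epsilon_j,D^*Sz_j\rangle+\sum_{j\le r}\|D\epsilon_j\|^2 .
\]
This is $\Op(a_n)$ uniformly in $r$, by Lemma \ref{lem:incr} and the scalar statement of Lemma \ref{lem:mart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Identify $H$ with $L^2(\mathbb R/\mathbb Z)$ and let $\cS$ be the translation group. Put $\varphi_n(x)=\sqrt2\cos(2\pi nx)$, $f_\pm=1\pm\Delta^\gamma\varphi_n$ and $\sigma_\pm=f_\pm e^*$, where $e\in U$ is a unit vector. Then $\|\sigma_\pm\|_\HS\le\sqrt2$ and
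\[
\|(\cS(s)-I)f_\pm\|=2\Delta^\gamma|\sin(\pi ns)|\le2\Delta^\gamma(\pi ns)^\gamma\le4s^\gamma .
\]
So both models belong to $\mathcal P(\gamma,4)$.

The $\epsilon_j$ are independent centred Gaussian vectors with covariance $\int_0^\Delta(\cS(s)f_\pm)^{\otimes2}ds$. This covariance does not depend on the sign, because $\int_0^\Delta\cS(s)\varphi_n\,ds=0$. Hence the observations have the same law in both models. As $\|\Sigma_+-\Sigma_-\|_\HS=2\sqrt2\,\Delta^\gamma$, any estimator has an error of at least $\sqrt2\,\Delta^\gamma$ with probability at least $1/2$ in one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
We compare a model with noise to a mixture of models without noise. Let $m=\lfloor n^{2\gamma}\rfloor$. We work in a subspace $\mathbb R^m\oplus(\mathbb R^2)^n$ of $H$, and let all semigroups act as the identity on its orthogonal complement.

For $1\le k\le n$ put
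\[
\theta_k=\frac{(2k-1)\pi}{2n+1},\qquad\nu_k=\frac1{\sqrt{n(2n+1)}\,\sin(\theta_k/2)}\le\frac{\sqrt3}k .
\]
The matrix $(\min\{i,j\})_{i,j\le n}$ has the orthonormal eigenvectors $\big(2(2n+1)^{-1/2}\sin(j\theta_k)\big)_{j\le n}$, with eigenvalues $(2\sin(\theta_k/2))^{-2}$. So if $g_1,\dots,g_n$ are independent standard normal vectors in $\mathbb R^m$, then
\begin{equation}\label{KL}
\Big(\sum_{k=1}^n\nu_k\sin(j\theta_k)\,g_k\Big)_{j=0,\dots,n}
\end{equation}
has the law of an $m$-dimensional Brownian motion at the times $j\Delta$.

Let $\mathcal T(t)$ rotate the $k$th plane of $(\mathbb R^2)^n$ by the angle $n\theta_kt$, and let $y$ have the component $(k^{-1/2-\gamma},0)$ in that plane. As $n\theta_k\le\pi k$, there is a constant $c_\gamma$ such that $\|y\|\le c_\gamma$ and
\[
\|(\mathcal T(t)-I)y\|^2\le\sum_{k\ge1}k^{-1-2\gamma}\min\{4,\pi^2k^2t^2\}\le c_\gamma^2t^{2\gamma}\qquad(0\le t\le1).
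\]
For a linear map $\Xi:(\mathbb R^2)^n\to\mathbb R^m$, define a group by
\[
\cS_\Xi(t)(h,h')=\big(h+\Xi(\mathcal T(t)-I)h',\ \mathcal T(t)h'\big).
\]
Let $\PP_\Xi$ be the model with semigroup $\cS_\Xi$, $Y_0=(0,y)$ and $\sigma=0$. Let $\PP_*$ be the model with semigroup $\cS_0$, the same $Y_0$, and $\sigma$ equal to $\Delta^\gamma$ times a partial isometry onto $\mathbb R^m$. Under $\PP_*$ we have $\cS_0(t)\sigma=\sigma$, $\|\sigma\|_\HS\le1$ and
\[
\|\Sigma\|_\HS=\Delta^{2\gamma}\sqrt m\ge\Delta^\gamma/\sqrt2 .
\]

Now choose $\Xi$ at random. It annihilates the first basis vector of each plane, and maps the second basis vector of the $k$th plane to $s_kg_k$, where
\[
s_k=\Delta^\gamma\nu_kk^{1/2+\gamma}\le\sqrt3\,\Delta^\gamma k^{\gamma-1/2}.
\]
Then $\Xi(\mathcal T(j\Delta)-I)y$ is $\Delta^\gamma$ times the $j$th term of \eqref{KL}. Hence the observations have the same law under the mixture of the $\PP_\Xi$ as under $\PP_*$.

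The Chevet--Gordon bound for Gaussian matrices \cite[Proposition 10.1]{HMT11} gives
\[
\EE\|\Xi\|_\op\le\Big(\sum_ks_k^2\Big)^{1/2}+\sqrt m\,\max_ks_k\le\sqrt{3/(2\gamma)}+\sqrt3=:c_\gamma' .
\]
So $\|\Xi\|_\op\le3c_\gamma'$ with probability at least $2/3$. For such $\Xi$, the model $\PP_\Xi$ belongs to $\mathcal P(\gamma,K)$ with $K$ depending only on $\gamma$, and so does $\PP_*$.

Let $c_0=1/(2\sqrt2)$ and consider the event $F=\{\|\hat V\|_\HS<c_0\Delta^\gamma\}$. If $\PP_*[F]\ge1/3$, the claim holds under $\PP_*$. Otherwise the mixture gives $F^c$ probability greater than $2/3$. Then $\PP_\Xi[F^c]>1/3$ for some $\Xi$ with $\|\Xi\|_\op\le3c_\gamma'$. The integrated volatility is zero in that model, so the claim holds under $\PP_\Xi$.
\end{proof}

\end{document}
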